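\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[Localization of ``Quaternionic'' Bloch-bundles]{Localization of ``Quaternionic'' Bloch-bundles:\\ An uncertainty principle for Topological Quantum Systems}
\author{Claude}
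\date{Autonomous unpublished manuscript}

\thanks{{\bf MSC2020} Primary: 81V70; Secondary: 47A53, 19L64, 32A15}
\thanks{{\bf Keywords.} Topological insulators, Bloch-bundle, Fu-Kane-Mele index, Fermi projection, quantum metric, Hardy uncertainty principle.}

\begin{abstract}
We determine how fast the Fermi projection of a topological insulator can decay. In dimension $d=2$, and with arbitrary disorder, a bound $C\e^{-A|x-x'|^2}$ on its kernel forces $A\leqslant\pi n/2\nu$. Here $n$ is the electron density and $\nu$ is the modulus of the Chern number (type {\bf A}) or twice the Fu-Kane-Mele index (type {\bf AII}). The constant is optimal. For periodic systems of type {\bf A}, {\bf AI} and {\bf AII}, in any dimension and any rank, a sufficiently steep Gaussian decay forces the Bloch-bundle to be trivial. Without periodicity, a sufficiently steep decay $\e^{-A|x-x'|^d}$ forces the strong invariant to vanish. Gaussian decay is attained by topological tight-binding models with finitely many orbitals. As a consequence, the best spectral flattening of a two-dimensional topological insulator by hoppings of range $R$ has an error between $\e^{-CR^2}$ and $\e^{-cR^2}$.
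\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The occupied states of a gapped periodic system form a vector bundle over the Brillouin torus, the \emph{Bloch-bundle}. It is a complex bundle in class {\bf A}. A time-reversal symmetry makes it ``Real'' (class {\bf AI}) or ``Quaternionic'' (class {\bf AII}). De Nittis and Gomi \cite{DG} classified the ``Quaternionic'' Bloch-bundles in dimension $d\leqslant4$ by the FKMM-invariant and the second Chern class. These invariants obstruct a global frame of Kramers pairs, and in position space obstructions of this kind limit the decay of Wannier bases \cite{MPPT,Bols}.

The Fermi projection itself, that is the correlation function of the ground state, behaves differently. It decays exponentially in every phase. For the lowest Landau level it even decays like a Gaussian. At the other extreme, a periodic projection of \emph{finite range} is stably trivial \cite{DR,Read}. This paper locates the point between these two regimes at which topology becomes impossible. The principal results are the following:
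\begin{itemize}
\item In dimension $d=2$ we prove a sharp inequality between the topological index, the density and the decay of the Fermi projection. It needs no periodicity or ergodicity, it covers the $\Z_2$-index, and Landau levels attain equality. It is an analogue of Hardy's uncertainty principle \cite{Hardy}.
\item In every dimension, each non-trivial Bloch-bundle of type {\bf A}, {\bf AI} or {\bf AII} obeys a Gaussian barrier. This includes the unstable bundles, which $K$-theory does not see. A weaker barrier holds for the strong invariants of disordered systems.
\item The Gaussian rate is attained on the lattice with finitely many orbitals. This fixes the optimal order of spectral flattening by finite-range hoppings.
\end{itemize}

We work on $L^2(\R^d,\mu;\C^N)$, where $\mu$ is the Lebesgue measure or the counting measure of a discrete set such as $\Z^d$. Let $X=(X_1,\dots,X_d)$ be the position operator. For $c\in\Z^d$ let $\chi_c$ be the projection onto the cell $c+[0,1)^d$, and write $T_{cc'}:=\chi_cT\chi_{c'}$. The trace norm and the Hilbert-Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

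\begin{definition}[Local projection]\label{def:local}
An orthogonal projection $P$ is \emph{local of rate} $b>0$ if $\sum_{v\in\Z^d}\e^{b|v|}\sup_c\|P_{c+v,c}\|_1<\infty$. It is of type {\bf AI} (resp. {\bf AII}) if it commutes with a given anti-unitary $\Theta$ acting on $\C^N$ with $\Theta^2=1$ (resp. $\Theta^2=-1$). It is of type {\bf A} if no symmetry is imposed. For $y\in\R^d$ with $|y|<b$, and for $r<b$, we set
\[
P_y:=\e^{y\cdot X}P\,\e^{-y\cdot X},\qquad M_P(r):=\max_{|y|\leqslant r}\|P_y\| .
\]
\end{definition}

The faster $P$ decays, the more slowly $M_P$ grows. Let now $d=2$, and let $\chi^L$ be the sum of the $\chi_c$ over the cells contained in the disc $|x|\leqslant L$. The \emph{density} and the \emph{topological charge} of $P$ are
\[
n:=\liminf_{L\to\infty}\frac{\Tr(\chi^LP)}{\pi L^2},\qquad
\nu:=\begin{cases}|\Ch(P)|&\text{in type {\bf A}},\\ 2\,{\rm ind}_2(P)&\text{in type {\bf AII}}.\end{cases}
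\]
Here $\Ch(P)\in\Z$ and ${\rm ind}_2(P)\in\{0,1\}$ are the usual Fredholm indices, recalled in Section \ref{sec:indices}. For periodic systems they are the Chern number and the Fu-Kane-Mele index.

\begin{theorem}[Uncertainty principle: $d=2$]\label{thm:main}
Let $P$ be a local projection of rate $b$ in dimension $d=2$, of type {\bf A} or {\bf AII}. Then
\begin{equation}\label{eq:main}
\nu\,r^2\;\leqslant\;2\pi n\,\log M_P(r)\qquad\text{for all } 0\leqslant r<b .
\end{equation}
Equality holds for all $r$ for a direct sum of $\nu$ copies of the lowest Landau level (type {\bf A}), and for the sum of the lowest Landau level and its time-reversed partner (type {\bf AII}).
\end{theorem}

A self-adjoint operator $H$ on $\ell^2(\Z^d;\C^N)$ has \emph{range} $R\geqslant1$ if $H_{xx'}=0$ for $|x-x'|>R$. We call it \emph{$\varepsilon$-flat} if $\|H^2-1\|\leqslant\varepsilon<1$. Its Fermi projection is $P=\frac12(1-{\rm sgn}\,H)$. In types {\bf AI} and {\bf AII} we require $H$ to commute with $\Theta$.

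\begin{corollary}[Gaussian barrier: $d=2$]\label{cor:main}
Let $d=2$ and $\nu\neq0$.
\begin{enumerate}
\item[(i)] If $\sup_c\Tr(\chi_cP)<\infty$ and $\|P_{cc'}\|\leqslant C\e^{-A|c-c'|^2}$, then
\[
A\;\leqslant\;\frac{\pi n}{2\nu}.
\]
The constant is optimal in both types.
\item[(ii)] If $P$ is the Fermi projection of an $\varepsilon$-flat operator of range $R$, then $\varepsilon\geqslant\frac16\exp(-8\pi nR^2/\nu)$.
\end{enumerate}
\end{corollary}

Thus a quantum spin Hall insulator always has $A\leqslant\pi n/4$. Both statements are proved in Section \ref{sec:2d}. They rest on the following bound, proved in Section \ref{sec:metric}, whose content in type {\bf AII} is of independent interest.

\begin{theorem}[Quantum metric with disorder]\label{thm:metric}
Every local projection $P$ of type {\bf A} or {\bf AII} in dimension $d=2$ satisfies
\[
\liminf_{L\to\infty}\frac1{\pi L^2}\sum_{j=1,2}\big\|(1-P)X_jP\,\chi^L\big\|_2^2\;\geqslant\;\frac{\nu}{2\pi}.
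\]
\end{theorem}

In higher dimensions we use a different argument. Put $a:=\sqrt d\,\log(4d)$.

\begin{theorem}[Gaussian barrier: Bloch-bundles in all dimensions]\label{thm:bloch}
Let $P$ be a translation invariant local projection of rate $b$ on $\ell^2(\Z^d;\C^N)$, of type {\bf A}, {\bf AI} or {\bf AII}. Assume that its Bloch-bundle has rank $m$ and is not trivial as a complex, ``Real'' or ``Quaternionic'' bundle, respectively. Then:
\begin{enumerate}
\item[(i)] $M_P(r)\geqslant\exp(r^2/6am)$ whenever $16a\leqslant r<b$;
\item[(ii)] if $\|P_{xx'}\|\leqslant C\e^{-A|x-x'|^2}$, then $A\leqslant\frac32am$;
\item[(iii)] if $P$ is the Fermi projection of an $\varepsilon$-flat operator of range $R$, then $\varepsilon\geqslant\frac12\exp(-32amR^2)$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:bloch}. In Section \ref{sec:flux} we recall how the \emph{strong invariant} extends to non-periodic systems, and we deduce the next result. It applies in particular to the strong Fu-Kane-Mele phase in $d=3$.

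\begin{theorem}[Non-periodic systems in all dimensions]\label{thm:alld}
For each $d\geqslant2$ there are constants $c_d,C_d>0$ with the following property. Let $P$ be a local projection on $\ell^2(\Z^d;\C^N)$, of type {\bf A}, {\bf AI} or {\bf AII}, with non-zero strong invariant.
\begin{enumerate}
\item[(i)] If $P$ is the Fermi projection of an $\varepsilon$-flat operator of range $R$, then $\varepsilon\geqslant c_d\exp(-C_dNR^d)$.
\item[(ii)] If $\|P_{xx'}\|\leqslant C\e^{-A|x-x'|^d}$, then $A\leqslant2C_dN$.
\end{enumerate}
\end{theorem}

A Landau level uses infinitely many orbitals per cell. Section \ref{sec:models} shows that this is not needed.

\begin{theorem}[Gaussian tight-binding models]\label{thm:models}
There are translation invariant projections with $\|P_{xx'}\|\leqslant C\e^{-A|x-x'|^2}$, for some $C,A>0$, of the following kinds:
\begin{enumerate}
\item[(i)] on $\ell^2(\Z^2;\C^{10})$, of rank one and with Chern number $1$;
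\item[(ii)] on $\ell^2(\Z^2;\C^{20})$, of type {\bf AII} and with non-trivial FKMM-invariant;
\item[(iii)] in any dimension, of type {\bf A} and with any prescribed class in $\widetilde K(\T^d)$.
\end{enumerate}
In each case, for all large $R$ the same phase contains an $\e^{-cR^2}$-flat operator of range $R$, with $c>0$ and the number of orbitals independent of $R$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Systems & Excluded decay & Condition & Optimality\\
\hline\hline
$d=2$, arbitrary & $\e^{-A|x|^2}$ & $A>\pi n/2\nu$ & exponent and constant\\
\hline
$d\geqslant2$, periodic & $\e^{-A|x|^2}$ & $A>3am/2$ & exponent (types {\bf A}, {\bf AII})\\
\hline
$d\geqslant3$, arbitrary & $\e^{-A|x|^d}$ & $A>2C_dN$ & not known\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Rates of decay of the Fermi projection which are incompatible with non-trivial topology. In the second row, optimality in type {\bf AII} is shown by stacks of two-dimensional models.}
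\end{table}

Two questions remain open. We do not know whether the exponent $d$ in Theorem \ref{thm:alld} is optimal for $d\geqslant3$. We also do not know whether the \emph{strong} phase of type {\bf AII} in $d=3$ attains the Gaussian rate.

\medskip

Let us compare these results with the literature. Finite-range obstructions are due to Chen, Mazaheri, Seidel and Tang \cite{CMST}, to Dubail and Read \cite{DR}, and, for all ten symmetry classes, to Read \cite{Read}. These works also treat a single flat band of a finite-range Hamiltonian, which we do not: our flatness condition involves the occupied and the empty states together. Finite-range projections without periodicity are studied in \cite{SHR,SR}, and interacting commuting projectors in \cite{KF}. The closest result is that of Bezrukavnikov and Kapustin \cite{BK}. For periodic systems with a non-zero Hall response they exclude finite range in general, and super-exponential decay when the Hamiltonian has finite range. These obstructions are algebraic and, to our knowledge, no critical rate was known. On the constructive side, flattening by short-range hoppings was optimized in \cite{JGQ,LAT}, and the Kapit-Mueller model \cite{KM} has Gaussian hoppings and one exactly flat band. In type {\bf A}, Theorem \ref{thm:metric} is the familiar bound of the quantum metric by the Chern number \cite{Roy}. In type {\bf AII} it was obtained for periodic systems by Yu, Herzog-Arbeitman and Bernevig \cite{YHB}, by means of Wilson loops.

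Several of our tools are borrowed. Conjugation by $\e^{y\cdot X}$ goes back to Combes and Thomas \cite{CT}. Lemma \ref{lem:BS} is a simple case of the Berger-Shaw inequality in Voiculescu's formulation \cite{BS,Vo}. Lemma \ref{lem:dominant} is in the spirit of Wiman-Valiron theory and of lopsided amoebas \cite{Pur}. Section \ref{sec:flux} is a quantitative form of Pedersen's delooping \cite{Ped}, related to the torus trick of \cite{Has}. Lemma \ref{lem:sos} is a Gaussian version of Dritschel's theorem \cite{Dri}, and its splitting into orthants is inspired by \cite{FOS}.

\section{Local projections and their indices}

\subsection{Local operators}
Let $\cT_b$ be the set of operators with
\[
\|T\|_{(b)}:=\sum_{v\in\Z^d}\e^{b|v|}\sup_c\|T_{c+v,c}\|_1<\infty ,
\]
and let $\cT:=\bigcup_{b>0}\cT_b$. Each $\cT_b$ is a Banach $*$-algebra whose norm dominates the operator norm. For $b'<b$ the derivations $\delta_j:=[X_j,\cdot\,]$ are bounded from $\cT_b$ to $\cT_{b'}$. The map $y\mapsto T_y:=\e^{y\cdot X}T\e^{-y\cdot X}$ is smooth from $\{|y|<b-b'\}$ to $\cT_{b'}$, and $\partial_{y_j}T_y=\delta_jT_y$.

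We use the Combes-Thomas argument in the following form. If $T$ ranges over a compact subset of $\cT_b$ on which $1+T$ is an invertible operator, then $(1+T)^{-1}-1\in\cT_{b'}$ for one $b'>0$. Indeed, $1+T_y$ has a uniformly bounded inverse for small $y$. Hence the blocks of $(1+T)^{-1}$ decay exponentially in operator norm, and $(1+T)^{-1}-1=-(1+T)^{-1}T$. Consequently the holomorphic functional calculus preserves $\C+\cT$, and it preserves smooth dependence on parameters.

\subsection{Trace per unit area}
Let $d=2$. Fix a sequence $L_i\to\infty$ and a free ultrafilter $\omega$, and set
\[
\tau(T):=\lim_{i\to\omega}\frac{\Tr(\chi^{L_i}T)}{\pi L_i^2},\qquad T\in\cT .
\]
This functional is positive, and it is continuous on each $\cT_b$. It is a trace: only pairs of cells on opposite sides of the boundary contribute to $\Tr(\chi^L[S,T])$, which is therefore $O(L)$. Since $X$ commutes with $\chi_c$ and is bounded on its range, we also have
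\begin{equation}\label{eq:tau}
\tau(\delta_jT)=0,\qquad\tau(T_y)=\tau(T).
\end{equation}
For a projection $Q\in\cT$ we write $Q^\perp:=1-Q$ and
\[
g(Q):=\sum_{j=1,2}\tau\big(Q(\delta_jQ)^*(\delta_jQ)\big)=-\sum_{j=1,2}\tau\big(Q(\delta_jQ)^2\big).
\]

\subsection{The indices}\label{sec:indices}
Let $Z:=X_1+\ii X_2$ and $U:=Z/|Z|$, with any value at the origin. For a projection $Q\in\cT$ the commutator $[U,Q]$ is compact, so $QUQ$ is a Fredholm operator on $\Ran Q$. Its index is $\Ch(Q)$ \cite{BES}.

In type {\bf AII} the operator $V=QUQ$ satisfies $\Theta V\Theta^{-1}=V^*$. Among the Fredholm operators with this symmetry, $\dim\ker V$ mod $2$ is invariant under norm-continuous deformations and under compact perturbations \cite{SB}. This parity is ${\rm ind}_2(Q)$. In the periodic case it is the Fu-Kane-Mele index \cite{SB,FSSWY}, and so it is the FKMM-invariant of \cite{DG}.

Both indices are constant along norm-continuous paths of projections in $\cT$ of the given type, as one sees from the operators $QUQ+Q^\perp$. We put $k_\pm:=\max(\pm\Ch(Q),0)$ in type {\bf A} and $k_\pm:={\rm ind}_2(Q)$ in type {\bf AII}. In both cases $\nu=k_++k_-$.

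\section{The quantum metric of a topological insulator}\label{sec:metric}

The $\Z_2$-index is not given by a trace formula of Chern type. What it does provide is a whole disc of eigenvalues, and the next lemma turns these into a trace inequality.

\begin{lemma}\label{lem:BS}
Let $V$ be a bounded operator with $V^*V-1$ compact. Assume that $\dim\ker(V-\lambda)\geqslant k$ for all $|\lambda|<1$. Then
\[
\sup_\Pi\Tr\big(\Pi\,(VV^*-V^*V)\big)\geqslant k ,
\]
where $\Pi$ runs over the orthogonal projections of finite rank.
\end{lemma}

\begin{proof}
Choose distinct $\lambda_i\to0$ in the unit disc and $k$-dimensional subspaces of $\ker(V-\lambda_i)$. Let $\Pi_i$ be the projection onto the sum of the first $i$ of them. Its range is $V$-invariant, so $V\Pi_i=\Pi_iV\Pi_i$ and
\[
\Tr\big(\Pi_i(VV^*-V^*V)\big)=\|\Pi_iV\|_2^2-\|V\Pi_i\|_2^2=\|\Pi_iV(1-\Pi_i)\|_2^2 .
\]
Let $e_{i,1},\dots,e_{i,k}$ be an orthonormal basis of $\Ran(\Pi_{i+1}-\Pi_i)$. We have $(V-\lambda_{i+1})e_{i,l}\in\Ran\Pi_i$, so the right-hand side is at least
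\[
\sum_{l=1}^k\big(\|Ve_{i,l}\|^2-|\lambda_{i+1}|^2\big).
\]
The vectors $e_{i,l}$ are orthonormal and $V^*V-1$ is compact. Therefore this sum tends to $k$.
\end{proof}

\begin{proposition}\label{prop:metric}
Let $Q\in\cT$ be a projection of type {\bf A} or {\bf AII}. Put $D_+:=Q^\perp ZQ$ and $D_-:=Q^\perp Z^*Q$. Then
\[
\tau(D_\pm^*D_\pm)\geqslant\frac{k_\pm}{\pi},\qquad g(Q)=\frac12\sum_\pm\tau(D_\pm^*D_\pm)\geqslant\frac{\nu}{2\pi}.
\]
\end{proposition}

\begin{proof}
Let $u:=Z/\max(L,|Z|)$ and let $V:=QuQ$, acting on $\Ran Q$. Each $\chi_cQ$ is compact, so $V$ is a compact perturbation of $QUQ$ and is unitary modulo compact operators. Hence $V-\lambda$ is Fredholm for $|\lambda|<1$. In type {\bf AII} it has the same symmetry as $V$. By the stability of the indices,
\[
\dim\ker(V-\lambda)\geqslant k_+,\qquad\dim\ker(V^*-\lambda)\geqslant k_-\qquad(|\lambda|<1).
\]
With $F:=[u,Q]$, a direct computation gives $VV^*-V^*V=Q(F^*F-FF^*)Q$. Put $G:=\chi^L[Z,Q]\chi^L$. We show in Appendix \ref{app} that
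\begin{equation}\label{eq:app}
\big\|(F^*F-FF^*)-L^{-2}(G^*G-GG^*)\big\|_1=O(L^{-1}).
\end{equation}
Apply Lemma \ref{lem:BS} and drop the negative term $-GG^*$. This gives
\[
k_+\leqslant L^{-2}\|GQ\|_2^2+O(L^{-1}).
\]
Now $[Z,Q]Q=D_+$ and $\|[\chi^L,Q]\|_2^2=O(L)$. Therefore $\|GQ\|_2\leqslant\|D_+\chi^L\|_2+O(L^{1/2})$. Since $\|D_+\chi^L\|_2=O(L)$, we obtain
\[
k_+\leqslant L^{-2}\Tr(\chi^LD_+^*D_+)+O(L^{-1/2}).
\]
This is the first inequality for the upper sign. For the lower sign replace $Z$ by $Z^*$ and $V$ by $V^*$. The formula for $g(Q)$ follows from $D_\pm=(\delta_1Q\pm\ii\,\delta_2Q)Q$.
\end{proof}

The sequence $L_i$ which defines $\tau$ is arbitrary, so Theorem \ref{thm:metric} follows.

\section{The uncertainty principle in dimension $d=2$}\label{sec:2d}

The range of the idempotent $P_y$ has the same topological charge as that of $P$, so it obeys the same bound on the quantum metric. We show that this metric is the Laplacian in $y$ of a determinant of $P_y$.

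\subsection{Tilted projections}
Fix a local projection $P$ of rate $b$, and choose the sequence $L_i$ so that $\tau(P)=n$. For $|y|<b$ write $E:=P_y$. This is an idempotent, and $E^*=P_{-y}$. Let $Q$ and $Q'$ be the orthogonal projections onto $\Ran E$ and $\Ran E^*$. Then
\begin{equation}\label{eq:rel}
QE=EQ'=E,\qquad EQ=Q,\qquad Q'E=Q' .
\end{equation}
The operator $S:=E+E^*-1$ is invertible, because $S^2=1+(E-E^*)^*(E-E^*)$. From \eqref{eq:rel} we get $Q=ES^{-1}$ and $Q'=E^*S^{-1}$. So $Q$ and $Q'$ belong to $\cT$ and depend smoothly on $y$. They have the same type as $P$, since $\Theta$ commutes with $\e^{y\cdot X}$. At $y=0$ both are equal to $P$. Hence
\begin{equation}\label{eq:const}
\nu(Q)=\nu(Q')=\nu,\qquad\tau(Q')=\tau(Q'E)=\tau(EQ')=\tau(E)=n .
\end{equation}
Let $B:=E^*E+1-Q'$. It commutes with $Q'$ and is the identity on $\ker Q'$. On $\Ran Q'$ it satisfies $1\leqslant B\leqslant\|E\|^2$, where the lower bound comes from $Q'E=Q'$. Define
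\[
W(y):=\tau(\log B).
\]
Then $W(0)=0$, and by positivity of $\tau$ and \eqref{eq:const},
\begin{equation}\label{eq:upper}
W(y)\leqslant2n\log\|P_y\| .
\end{equation}

\begin{lemma}\label{lem:laplace}
$\Delta W=4\big(g(Q)+g(Q')\big)$.
\end{lemma}

\begin{proof}
Fix $j$ and write $\partial:=\partial_{y_j}$, $\delta:=\delta_j$, so that $\partial E=\delta E$. Both are derivations. They send projections to off-diagonal operators.

By \eqref{eq:rel} we have $B^{-1}=Q'QQ'+1-Q'$ and $B^{-1}E^*=Q'Q$. Moreover $\tau(B^{-1}\partial Q')=0$, since $\partial Q'$ is off-diagonal. Therefore
\[
\partial W=\tau(B^{-1}\partial B)=2\,{\rm Re}\,\tau(Q'Q\,\delta E).
\]
Differentiating $QE=E$ and $EQ'=E$ gives
\begin{equation}\label{eq:der}
(\partial Q)E=Q^\perp\delta E=(\delta Q)E,\qquad E\,\partial Q'=(\delta E)Q'^\perp=E\,\delta Q' .
\end{equation}
Thus $(\partial Q-\delta Q)Q=0$ and $Q'(\partial Q'-\delta Q')=0$. The operators $\partial Q,\partial Q'$ are self-adjoint and $\delta Q,\delta Q'$ are anti-self-adjoint. Taking adjoints therefore determines the other off-diagonal blocks, and we find
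\[
(\partial-\delta)Q=-2Q\,\delta Q,\qquad(\partial-\delta)Q'=-2(\delta Q')Q' .
\]
Since $\tau\circ\delta=0$ and $(\partial-\delta)\delta E=0$, it follows that
\[
\partial\,\tau(Q'Q\,\delta E)=-2\,\tau\big((\delta Q')Q'Q\,\delta E\big)-2\,\tau\big(Q'Q\,\delta Q\,\delta E\big).
\]
In the first trace we use $(\delta Q')Q'=Q'^\perp(\delta Q')Q'$, cyclicity, \eqref{eq:der} and $Q'QE=Q'$. It becomes
\[
\tau\big((\delta Q')Q'QE\,\delta Q'\big)=\tau\big(Q'(\delta Q')^2\big).
\]
In the second trace we use $Q\,\delta Q=Q(\delta Q)Q^\perp$, \eqref{eq:der} and $EQ'Q=Q$. It becomes
\[
\tau\big(Q'Q(\delta Q)^2E\big)=\tau\big(Q(\delta Q)^2\big).
\]
Summing over $j$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:laplace}, Proposition \ref{prop:metric} and \eqref{eq:const} we have $\Delta W\geqslant4\nu/\pi$. So $W(y)-\nu|y|^2/\pi$ is subharmonic in $|y|<b$ and vanishes at the origin. On each circle $|y|=r$ there is then a point with $W(y)\geqslant\nu r^2/\pi$. Together with \eqref{eq:upper} this proves \eqref{eq:main}.

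Let $P$ be the lowest Landau level in a magnetic field of strength $\beta$. Then $n=\beta/2\pi$ and $\nu=1$. Write $X=\Xi+\eta$, where the guiding center $\Xi$ commutes with $P$ and with $\eta$. The components of $\eta$ form a canonical pair, and $P$ is the projection onto their oscillator ground state $\Omega$, in which $y\cdot\eta$ is Gaussian with variance $|y|^2/2\beta$. Hence
\[
\|P_y\|=\|\e^{y\cdot\eta}\Omega\|\,\|\e^{-y\cdot\eta}\Omega\|=\e^{|y|^2/\beta}=\e^{|y|^2/2\pi n}.
\]
Taking $\nu$ copies multiplies $n$ by $\nu$ and does not change $M_P$. The projection $P\oplus\overline P$, with $\Theta(\psi_1,\psi_2)=(-\overline{\psi_2},\overline{\psi_1})$, is of type {\bf AII}. Its ${\rm ind}_2$ is the parity of $\dim\ker V+\dim\ker V^*$ for $V=PUP$, which is odd. So $\nu=2$, the density doubles, and equality holds again.
\end{proof}

\begin{remark}[The critical case]
Let $P$ be of type {\bf A}, local of every rate, with $\nu\neq0$. Suppose that $M_P(r)\leqslant K\e^{\nu r^2/2\pi n}$ for all $r$. Then $W-\nu|y|^2/\pi$ is subharmonic and bounded above in the plane, hence constant. Therefore $g(P)=\nu/2\pi$, and Proposition \ref{prop:metric} gives $\tau(D_+^*D_+)=0$ or $\tau(D_-^*D_-)=0$. For periodic $P$ this means $P^\perp ZP=0$ or $P^\perp Z^*P=0$. As in Hardy's theorem, the critical rate forces a holomorphic structure. \hfill$\blacktriangleleft$
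\end{remark}

\subsection{Decay and flatness}
The next lemma holds in any dimension.

\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item[(i)] If $\sup_c\Tr(\chi_cP)<\infty$ and $\|P_{cc'}\|\leqslant C\e^{-A|c-c'|^2}$, then $P$ is local of every rate and $\log M_P(r)\leqslant r^2/4A+O(r)$ as $r\to\infty$.
\item[(ii)] Let $H$ be $\varepsilon$-flat of range $R$ with $\varepsilon\leqslant\frac14$, and put $r:=\frac1{2R}\log\frac1{2\varepsilon}$. Then its Fermi projection is local of some rate $b>r$, and $M_P(r)\leqslant\frac32\e^{Rr}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The norms $\|P_{cw}\|_1\leqslant\|\chi_cP\|_2\|P\chi_w\|_2$ are uniformly bounded. From $P=P^2$ we get $\|P_{cc'}\|_1\leqslant C'\sum_w\min(\|P_{cw}\|,\|P_{wc'}\|)$, which has Gaussian decay. Moreover
\[
\|P_y\|\leqslant C\e^{\sqrt d\,|y|}\sum_{v\in\Z^d}\e^{y\cdot v-A|v|^2}\leqslant C''\e^{\sqrt d\,|y|+|y|^2/4A}.
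\]
(ii) If $T$ has range $R$, then $\zeta\mapsto T_{\zeta y}$ is entire of exponential type $R|y|$ and has norm $\|T\|$ on the imaginary axis. By the Phragm\'en-Lindel\"of principle, $\|T_y\|\leqslant\e^{R|y|}\|T\|$. Apply this to $H$ and to $K:=1-H^2$. The binomial series for $P=\frac12(1-H(1-K)^{-1/2})$ converges after conjugation by $\e^{y\cdot X}$ as long as $\varepsilon\e^{2R|y|}<1$. This gives the rate. For $|y|\leqslant r$ we have $\|K_y\|\leqslant\frac12$, so $\|P_y\|\leqslant\frac12(1+\sqrt{5/2}\,\e^{Rr})$.
\end{proof}

If $\varepsilon=0$, then $H$ is $\varepsilon'$-flat for every $\varepsilon'>0$. In the proofs of the flatness bounds we may therefore assume $\varepsilon>0$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) Insert Lemma \ref{lem:growth}(i) in \eqref{eq:main} and let $r\to\infty$. The kernel of the lowest Landau level has modulus $n\,\e^{-\beta|x-x'|^2/4}$. So the examples of Theorem \ref{thm:main} satisfy the hypothesis for every $A<\beta/4=\pi n/2\nu$.

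(ii) Put $\Lambda:=\log\frac1{2\varepsilon}$. If $\Lambda\leqslant1$, then $\varepsilon\geqslant\frac16$. Otherwise Lemma \ref{lem:growth}(ii) and \eqref{eq:main} give
\[
\frac{\nu\Lambda^2}{8\pi nR^2}\leqslant\frac\Lambda2+\log\frac32\leqslant\Lambda .\qedhere
\]
\end{proof}

\section{Bloch-bundles in arbitrary dimension}\label{sec:bloch}

The idea is to move the Brillouin torus in an imaginary direction until it misses the zero set of a minor of $P$. The constant $a=\sqrt d\log(4d)>1$ is chosen so that
\begin{equation}\label{eq:a}
\sum_{\alpha\in\Z^d}\e^{-a|\alpha|}\leqslant\Big(\frac{4d+1}{4d-1}\Big)^d<2 .
\end{equation}

\begin{lemma}[Dominant monomial]\label{lem:dominant}
Let $f(k)=\sum_{\alpha\in\Z^d}f_\alpha\e^{\ii\alpha\cdot k}$ be holomorphic for $|{\rm Im}\,k|<b$, and let $16a\leqslant r<b$. Assume that $f(0)=1$ and that $|f|\leqslant\exp(r^2/6a)$ for $|{\rm Im}\,k|\leqslant r$. Then there is $y_0\in\R^d$ with $|y_0|<r$ such that $f(k-\ii y_0)\neq0$ for all real $k$.
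\end{lemma}

\begin{proof}
For $|y|\leqslant r$ put
\[
\varphi(y):=\max_\alpha\big(\log|f_\alpha|+\alpha\cdot y\big),\qquad\psi(y):=\varphi(y)-\frac{|y|^2}{4a}.
\]
These functions are continuous, and $\varphi\leqslant r^2/6a$ by the Cauchy estimates. Taking $y=a\alpha/|\alpha|$ we get $|f_\alpha|\leqslant\e^{-a|\alpha|}\max_{|y|\leqslant a}\e^{\varphi(y)}$. Since $\sum|f_\alpha|\geqslant1$, inequality \eqref{eq:a} gives $\max\psi\geqslant-\log2-a/4>-a$. On the other hand, for $|y|\geqslant r-2a\geqslant\frac78r$ we have $\psi(y)\leqslant(\frac16-\frac{49}{256})r^2/a<-a$. So $\psi$ attains its maximum at a point $y_0$ with $|y_0|<r-2a$.

Let $\alpha_0$ attain $\varphi(y_0)$. The function $\log|f_{\alpha_0}|+\alpha_0\cdot y-|y|^2/4a$ is at most $\psi(y_0)$, with equality at $y_0$. Hence $\alpha_0=y_0/2a$. For $\alpha=\alpha_0+\gamma$ with $\gamma\neq0$, take $y:=y_0+2a\gamma/|\gamma|$. The inequality $\psi(y)\leqslant\psi(y_0)$ yields
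\[
\log|f_\alpha|+\alpha\cdot y\leqslant\varphi(y_0)+\alpha_0\cdot(y-y_0)+a .
\]
Therefore $\log|f_\alpha|+\alpha\cdot y_0\leqslant\varphi(y_0)-2a|\gamma|+a\leqslant\varphi(y_0)-a|\gamma|$. By \eqref{eq:a}, the term $\alpha_0$ in the series of $f(k-\ii y_0)$ is larger in modulus than the sum of all the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bloch}]
(i) Let $P(k):=\sum_vP_{v,0}\,\e^{\ii v\cdot k}$. For $|y|<b$ the symbol of $P_y$ is the idempotent $P(k-\ii y)$, of rank $m$. In the presence of $\Theta$ one has
\[
\Theta P(k-\ii y)\Theta^{-1}=P(-k-\ii y).
\]
So the ranges of $P(\cdot-\ii y)$ form a continuous family of bundles over $\T^d$, all of the given type. By the homotopy property \cite[Section 2.4]{DG}, which holds in the same way for complex and ``Real'' bundles, they are all isomorphic to the Bloch-bundle.

Choose an orthonormal basis $v_1,\dots,v_m$ of $\Ran P(0)$. In type {\bf AI} take it $\Theta$-invariant, and in type {\bf AII} take it made of Kramers pairs. The function
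\[
f(k):=\det\big(\langle v_i,P(k)v_j\rangle\big)_{i,j=1}^m
\]
satisfies $f(0)=1$, and $|f|\leqslant M_P(r)^m$ for $|{\rm Im}\,k|\leqslant r$. Suppose that $M_P(r)<\exp(r^2/6am)$. Then Lemma \ref{lem:dominant} provides $y_0$ such that the sections $k\mapsto P(k-\ii y_0)v_j$ are everywhere linearly independent. They form a global frame, which is ``Real'' in type {\bf AI} and is made of Kramers pairs in type {\bf AII}. The bundle is then trivial \cite[Section 2.2]{DG}, contrary to the assumption.

(ii) Combine (i) with Lemma \ref{lem:growth}(i) and let $r\to\infty$.

(iii) We may assume $\varepsilon\leqslant\frac14$. Let $r$ be as in Lemma \ref{lem:growth}(ii). If $r\geqslant16a$, then (i) gives $r^2/6am\leqslant Rr+\log\frac32\leqslant2Rr$. So $r\leqslant16amR$ in all cases, which is the claim.
\end{proof}

\section{Non-periodic systems in arbitrary dimension}\label{sec:flux}

\subsection{The flux bundle}
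We replace the directions of space, one at a time, by flux parameters. An \emph{$\varepsilon$-projection} is a self-adjoint $p$ with $\|p^2-p\|\leqslant\varepsilon$. Below, $\varepsilon$ is smaller than a constant $\varepsilon_d>0$, and $O(\varepsilon)$ hides constants which depend only on $d$. For small $\varepsilon$, an $\varepsilon$-projection is $O(\varepsilon)$-close to its spectral projection above $\frac12$.

Let $p$ be an $\varepsilon$-projection on $\ell^2(\Z^j;\C^N)$ of integer range $R$. It may depend on parameters $z\in\T^{d-j}$ as a Laurent polynomial. In types {\bf AI} and {\bf AII} we assume $\Theta p(z)\Theta^{-1}=p(\overline z)$. Let $\chi$ be the projection onto $\{x_j\geqslant0\}$ and let $\zeta\in\T$ be a new parameter. Put
\[
q:=\zeta^\chi p\,\zeta^{-\chi},\qquad J:=\begin{pmatrix}p&1-p\\1-p&p\end{pmatrix},\qquad p^\flat:=(1\oplus0)+J\big((q-p)\oplus0\big)J .
\]
We have $J^2=1+O(\varepsilon)$ and $J(p\oplus(1-p))J=(1\oplus0)+O(\varepsilon)$. Hence
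\begin{equation}\label{eq:flat}
p^\flat=J\big(q\oplus(1-p)\big)J+O(\varepsilon),
\end{equation}
and $p^\flat$ is an $O(\varepsilon)$-projection with the same symmetry as $p$.

The difference $q-p$ is supported in $-R\leqslant x_j<R$. So $p^\flat$ equals $1\oplus0$ outside the slab $-2R\leqslant x_j<2R$, and it does not couple the slab to its complement. We restrict it to the slab and regard $x_j$ as an internal label. The result acts on $\ell^2(\Z^{j-1};\C^{8RN})$ and has range $3R$. Its degree in $\zeta$ is at most one, and its degree in each old parameter is at most tripled.

Starting from $j=d$, after $d$ steps we obtain a Laurent polynomial matrix $\widehat p$ on $\T^d$ with these properties:
\begin{equation}\label{eq:hat}
\text{size}\leqslant C_d'NR^d,\qquad\text{degree}\leqslant3^d\text{ in each variable},\qquad\|\widehat p^{\,2}-\widehat p\|\leqslant C_d'\varepsilon .
\end{equation}
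Its spectral projection defines a complex, ``Real'' or ``Quaternionic'' bundle over $\T^d$, which we call the \emph{flux bundle} of $p$.

The $K$-group of the torus is, in each of the three types, a direct sum of reduced $K$-groups of spheres, one for each subset of the coordinates (see \cite[Appendix C]{DG} for type {\bf AII}). The summand belonging to the full set is the \emph{strong component}. It vanishes on bundles which do not depend on one of the coordinates. In type {\bf AII} and $d=2,3,4$ it is given by the Fu-Kane-Mele index, the strong Fu-Kane-Mele index and the second Chern number, respectively.

\begin{definition}[Strong invariant]
Let $P$ be a local projection on $\ell^2(\Z^d;\C^N)$. Choose a self-adjoint $p$ of finite range, with the symmetry of $P$, such that $\|p-P\|<\varepsilon_d/3$. The \emph{strong invariant} of $P$ is the strong component of the flux bundle of $p$.
\end{definition}

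The admissible $p$ form a convex set, and the construction is continuous in $p$. Increasing $R$ only adds constant summands. So the strong invariant is well defined, and it is locally constant in $P$. The next proposition justifies the name. For the equivalent description of strong invariants by Roe algebras we refer to \cite{EM}; it is not used here.

\begin{proposition}
If $P$ is translation invariant, its strong invariant is, up to sign, the strong component of its Bloch-bundle.
\end{proposition}

\begin{proof}
Take $p$ translation invariant. It suffices to treat one step of the construction, since $p^\flat$ is still invariant in the remaining directions. Wrap the $j$-th direction on a ring of $\ell\geqslant8R$ sites. Let $p_\ell(\zeta)$ be the resulting operator, with the hoppings across the bond between $-1$ and $0$ twisted by $\zeta$ as in $q$. Let $J_\ell$ be built from $p_\ell(1)$. The operator $p_\ell(\zeta)-p_\ell(1)$ coincides with $q-p$, and $J_\ell$ acts as $J$ on its support. So the formula for $p^\flat$ gives the same result on the ring as on the line, up to a constant summand.

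By \eqref{eq:flat}, the $K$-class of $p^\flat$ is therefore that of $p_\ell(\zeta)$ plus a class which does not depend on $\zeta$. Now $p_\ell(\zeta)$ is the Bloch matrix of $p$ for a unit cell of $\ell$ sites, up to the orientation of the circle. The part of a $K$-class which involves the $j$-th coordinate is its image under the boundary map of the Toeplitz extension for the half-space $x_j\geqslant0$. Grouping $\ell$ sites into one cell does not change this image.
\end{proof}

\subsection{The barrier}
\begin{proof}[Proof of Theorem \ref{thm:alld}]
(i) Choosing $c_d$ small, we may assume that $\varepsilon$ is below any given constant depending on $d$. Then $p:=\frac12(1-H)$ is an admissible approximation of $P$, and its flux bundle is not trivial. Read $1-2\widehat p$ as the symbol of a translation invariant operator on an auxiliary lattice $\Z^d$. By \eqref{eq:hat} this operator is $4C_d'\varepsilon$-flat, has range at most $3^d\sqrt d$, and has at most $C_d'N\lceil R\rceil^d$ occupied bands. Theorem \ref{thm:bloch}(iii) gives the claim.

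(ii) Truncate $1-2P$ to range $R$. For large $R$ the result is $\e^{-AR^d/2}$-flat, and its Fermi projection has the same strong invariant as $P$. Apply (i) and let $R\to\infty$.
\end{proof}

\section{Gaussian models with finitely many orbitals}\label{sec:models}

Let $\cG$ be the ring of entire functions on $\C^2$ which are $2\pi$-periodic in each variable and satisfy $|f(k+\ii y)|\leqslant C\e^{C|y|^2}$ for some $C$. By the Cauchy estimates, these are exactly the Fourier series whose coefficients have Gaussian decay. For a matrix-valued entire function we write $f^*(k):=f(\overline k)^*$.

\subsection{Sums of squares with Gaussian decay}

\begin{lemma}\label{lem:sos}
Let $G=G^*\in M_2(\cG)$ be positive definite for all real $k$. Then $G=\Gamma^*\Gamma$ for some $\Gamma\in M_{10\times2}(\cG)$.
\end{lemma}

\begin{proof}
For $A\geqslant0$ put $\|f\|_A:=\sum_\alpha\|f_\alpha\|\e^{A|\alpha|^2}$. Choose $t>0$ such that $G-t$ is positive definite on $\T^2$. Its square root is smooth, so it can be approximated in $\|\cdot\|_0$ by a trigonometric polynomial $\Gamma_0$. Thus
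\[
G=\Gamma_0^*\Gamma_0+\tfrac t4(4+D),\qquad D=D^*\in M_2(\cG),\qquad\|D\|_0<\tfrac34 .
\]
By dominated convergence, $\|D\|_A<\frac34$ for some $A>0$.

Let $\sigma$ run over the four closed quadrants of $\Z^2$. For $h=h^*$ let $h_\sigma$ be the part of the Fourier series of $h$ in $\sigma$, where a frequency lying in several quadrants is shared equally among them. Then $\sum_\sigma h_\sigma=\sum_\sigma h_\sigma^*=h$ and $\sum_\sigma\|h_\sigma\|_A=\|h\|_A$. Two frequencies $\alpha,\gamma$ in the same quadrant satisfy $|\alpha-\gamma|^2\leqslant|\alpha|^2+|\gamma|^2$. Consequently
\[
\|h_\sigma^*h'_\sigma\|_A\leqslant\|h_\sigma\|_A\|h'_\sigma\|_A ,
\]
although $\|\cdot\|_A$ is not an algebra norm. It follows that
\[
h\longmapsto\tfrac12\Big(D-\sum_\sigma h_\sigma^*h_\sigma\Big)
\]
maps the self-adjoint part of the ball $\|h\|_A\leqslant\frac12$ to itself, with Lipschitz constant $\frac12$. Its fixed point satisfies $\sum_\sigma(1+h_\sigma)^*(1+h_\sigma)=4+D$. Let $\Gamma$ be the column formed by $\Gamma_0$ and the four blocks $\frac{\sqrt t}2(1+h_\sigma)$.
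\end{proof}

\subsection{The construction}
We use H\"ormander's theorem \cite[Theorem 1]{Hor} on the domain $(\C\setminus\{0\})^2$, with coordinates $z_j=\e^{\ii k_j}$ and with the weight $\sum_j(\log|z_j|)^2$. In this case it says that $f_1,\dots,f_l\in\cG$ generate the unit ideal of $\cG$ if $\sum_i|f_i(k+\ii y)|\geqslant c\,\e^{-C|y|^2}$ for some $c,C>0$.

\begin{proof}[Proof of Theorem \ref{thm:models}]
Let $\cL$ be the $\cG$-module of entire functions $s$ on $\C^2$ such that
\[
s(k_1+2\pi,k_2)=s(k),\qquad s(k_1,k_2+2\pi)=\e^{-\ii k_1}s(k),
\]
and $|s(k+\ii y)|\leqslant C\e^{C|y|^2}$ for $k\in[0,2\pi]^2$. For $s,s'\in\cL$ one has $s^*s'\in\cG$. With the theta function $\vartheta(w):=\sum_{l\in\Z}\e^{-\pi l^2+\ii lw}$ define
\[
\theta_1(k):=\e^{-k_2^2/4\pi}\,\vartheta(k_1+\ii k_2),\qquad\theta_2(k):=\e^{\ii k_2/2}\,\theta_1(k_1+\pi,k_2).
\]
The relation $\vartheta(w+2\pi\ii)=\e^{\pi-\ii w}\vartheta(w)$ shows that $\theta_1,\theta_2\in\cL$. The zeros of $\vartheta$ are the points of $\pi+\ii\pi+2\pi(\Z+\ii\Z)$. So the doubly periodic function $\e^{-({\rm Im}\,w)^2/4\pi}(|\vartheta(w)|+|\vartheta(w+\pi)|)$ has a positive minimum. Hence $|\theta_1|+|\theta_2|\geqslant c\,\e^{-C|y|^2}$ at $k+\ii y$ for $k\in[0,2\pi]^2$.

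By H\"ormander's theorem, the four products $\theta_i^*\theta_j$ generate the unit ideal. Writing $\theta:=(\theta_1,\theta_2)^T$, there is thus $G\in M_2(\cG)$ with $\theta^*G\theta=1$. We may replace $G$ by $\frac12(G+G^*)$.

The column $\kappa:=(\theta_2^*,-\theta_1^*)^T$ satisfies $\theta^*\kappa=0$ and $\kappa\kappa^*\in M_2(\cG)$. For real $k$ the vectors $\theta$ and $\kappa$ form an orthogonal basis of $\C^2$. Adding a large multiple of $\kappa\kappa^*$ to $G$ therefore makes it positive definite on $\T^2$ and preserves $\theta^*G\theta=1$. By Lemma \ref{lem:sos} we can now write $G=\Gamma^*\Gamma$. Then $s:=\Gamma\theta\in\cL^{10}$ satisfies $s^*s=1$, and
\[
P(k):=s(k)s^*(k)\in M_{10}(\cG)
\]
is an orthogonal projection of rank one for real $k$. Its range has the clutching function $\e^{-\ii k_1}$, so its Chern number is $\pm1$. The sign is reversed by exchanging $k_1$ and $k_2$. This proves (i).

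For (ii) take $P(k)\oplus\overline{P(-k)}$. Its FKMM-invariant is the parity of the Chern number of $P$ \cite[Section 4.4]{DG}. For (iii), recall that $K(\T^d)$ is generated as a ring by the line bundles of Chern number one on the coordinate two-tori. Gaussian decay is preserved by direct sums, tensor products and orthogonal complements, so every reduced class is obtained. Finally, truncating $1-2P$ to range $R$ changes it by at most $C\e^{-A'R^2}$ in norm, for some $A'>0$. This gives the last assertion.
\end{proof}

\appendix

\section{Proof of the trace-norm estimate}\label{app}

We prove \eqref{eq:app}. Recall that $Q\in\cT_b$, $u=Z/\max(L,|Z|)$ and $F=[u,Q]$, so that $F^*=-[\overline u,Q]$. For a triple of cells $(c,w,c')$ and two functions $f,h$ put
\[
\Omega(f,h):=[f,Q]_{cw}[h,Q]_{wc'}-[h,Q]_{cw}[f,Q]_{wc'} .
\]
The block $(F^*F-FF^*)_{cc'}$ is the sum over $w$ of $\Omega(u,\overline u)$. The form $\Omega$ is bilinear and antisymmetric. It depends only on the restrictions of $f$ and $h$ to the three cells, modulo constants. If $\ell\geqslant1$ is the diameter of the union of these cells, then
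\[
\|\Omega(f,h)\|_1\leqslant C\e^{-b\ell}\sup|f|\,\sup|h| ,
\]
with suprema over the three cells. For fixed $c$, the number of triples with diameter at most $\ell$ grows polynomially in $\ell$. We distinguish three cases.

\emph{All three cells lie in the disc $|x|\leqslant L$.} Here $u=Z/L$, and these triples add up to $L^{-2}(G^*G-GG^*)$.

\emph{All three cells lie outside the open disc.} Here $u=\e^{\ii\phi}$, where $\phi$ is the polar angle. If $\ell\leqslant|c|/4$, then on the three cells
\[
u=u_0+\ii u_0\,\phi_0+O(\ell^2/|c|^2),
\]
where $u_0$ is a constant and $\phi_0=O(\ell/|c|)$ is a real function. Since $\Omega(\phi_0,\phi_0)=0$, we get $\|\Omega(u,\overline u)\|_1\leqslant C\e^{-b\ell}\ell^3/|c|^3$. If $\ell>|c|/4$, the same bound holds because $|u|\leqslant1$. The sum over these triples is $O(\sum_{|c|\geqslant L-2}|c|^{-3})=O(L^{-1})$.

\emph{The remaining triples.} Here $c$ lies within distance $\ell+2$ of the circle $|x|=L$, which leaves $O(L\ell+\ell^2)$ choices. The function $u$ is Lipschitz with constant $1/L$, so $\|\Omega(u,\overline u)\|_1\leqslant C\e^{-b\ell}\ell^2/L^2$. The sum is again $O(L^{-1})$. \qed

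\end{document}
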